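\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\ot{\otimes}
\newcommand\F{\mathbb F}
\newcommand\cA{\mathcal A}
\newcommand\supp{\operatorname{supp}}
\newcommand\spa{\operatorname{span}}

\begin{document}

\title{Multi-qubit genuine entanglement witnesses with stabilizer symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\sf X}-shaped multi-qubit matrices form the commutant of a stabilizer group, and every genuine entanglement witness among them is known to be fully decomposable. We decide this property for all stabilizer groups except that of the six qubit absolutely maximally entangled state. Apart from trivial cases, it holds precisely for {\sf X}-shaped matrices and for the graph-diagonal matrices of the pentagon and of trees with at most three internal vertices. For these graphs, we characterize genuine entanglement witnesses by two-term and four-term inequalities, and show that optimal ones have the spanning property. In particular, graph-diagonal PPT mixtures are bi-separable up to five qubits, but need not be so from six qubits on.
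\end{abstract}

\maketitle

\section{Introduction}

Positivity of partial transposes (PPT) is much easier to check than separability, and so it is useful to know for which families of states the two notions agree. The purpose of this paper is to study this question for genuine multi-qubit entanglement in the presence of Pauli symmetries.

Let $S\sqcup T$ be a bi-partition of $[n]=\{1,\dots,n\}$ into nonempty sets. A nonzero $n$-qubit vector is a {\sl bi-product vector} if it is a product vector for some bi-partition, and a state is {\sl bi-separable} if it is a mixture of such vectors. Other states are {\sl genuinely entangled}. We do not normalize states. A state is {\sl $S$-$T$ PPT} if its partial transpose $T(S)$ on the qubits in $S$ is positive. A {\sl PPT mixture} \cite{taming} is a sum of such states for various bi-partitions. A {\sl genuine entanglement witness} is a non-positive Hermitian matrix $W$ with ${\rm Tr}(\varrho W)\ge0$ for all bi-separable $\varrho$. It is {\sl fully decomposable} if every bi-partition admits positive $P,Q$ with $W=P+Q^{T(S)}$. By duality, this means that $W$ is nonnegative on PPT mixtures \cite{taming}.

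Han and Kye \cite{hk} characterized the genuine entanglement witnesses which are {\sf X}-shaped, that is, supported on the diagonal and the anti-diagonal. They proved that all of them are fully decomposable, and that the optimal ones have the spanning property. See \cite{gs,raf} for the corresponding criteria for states. G\"uhne, Jungnitsch, Moroder and Weinstein \cite{gjmw} showed that graph-diagonal PPT mixtures are bi-separable for four qubits and for a family of Y-shaped graphs. They raised the question for general graphs, and suggested that the answer might be negative. Permutationally invariant three qubit states are treated in \cite{novo}. Without symmetry, there are genuinely entangled PPT mixtures already for three qubits \cite{hakye}.

Both the {\sf X}-shaped and the graph-diagonal matrices are commutants of stabilizer groups. We determine the stabilizer groups to which the theorem of Han and Kye extends, leaving just one six qubit group undecided. The result is stated in the next section. In Section 3, we characterize witnesses and optimal witnesses in the positive cases. We show in Section 4 that the {\sf X}-shaped matrices form the only noncommutative positive case. Genuinely entangled graph-diagonal PPT mixtures are constructed in Section 5, which answers the question in \cite{gjmw}. The classification is completed in Section 6.

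We rely on the description, due to M\"uller-Hermes \cite{mh}, of extreme Bell-diagonal PPT states on two pairs of qubits. PPT entangled states of this kind were found by Benatti, Floreanini and Piani \cite{bfp}.

\section{Notations and summary of results}

We identify $n$-qubit Pauli matrices modulo phases with $\F_2^{2n}$, whose symplectic form records anticommutation. A {\sl stabilizer group} is an isotropic subspace $L$, and it has $k=n-\dim L$ {\sl logical qubits}. The {\sl logical Pauli matrices} $L^\perp/L$ act on its {\sl code space}, which is a fixed joint eigenspace of $L$. We denote by $\cA_L$ the algebra of matrices commuting with $L$. Two groups are {\sl equivalent} if they differ by one-qubit Clifford unitaries and a permutation of qubits. The commutant of the group $L_{\sf X}$ generated by all $Z_iZ_j$ consists of the {\sf X}-shaped matrices.

We write $g_S$ for the restriction of a Pauli matrix $g$ to $S\subset[n]$, and $L_S$ for the group of elements of $L$ supported in $S$. The {\sl rank} of $S$ is
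$$
r(S)=\#S-\dim L_S .
$$
If $r(S)=0$, then every state in $\cA_L$ is block diagonal for an orthonormal basis on $S$, and so it is separable across $S\sqcup T$. We therefore consider {\sl essential} groups, for which $r(S)\ge1$ for all nonempty proper subsets $S$. We say that $S$ {\sl splits} if $S=S_1\sqcup S_2$ with nonempty parts and $L_S=L_{S_1}\oplus L_{S_2}$. This is the same as $r(S)=r(S_1)+r(S_2)$.

Averaging over conjugations by $L$ is a self-adjoint projection onto $\cA_L$, which preserves separability and PPT for each bi-partition. By the separation theorem, the following are thus equivalent:
\begin{itemize}
\item every genuine entanglement witness in $\cA_L$ is fully decomposable;
\item every PPT mixture in $\cA_L$ is bi-separable;
\item for each bi-partition, every $S$-$T$ PPT state in $\cA_L$ is bi-separable.
\end{itemize}
In this case, we call $L$ {\sl exact}. Every two qubit group is exact \cite{horo}, and $L_{\sf X}$ is exact by \cite[Theorem 3.3]{hk}.

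An essential group with $k=0$ is equivalent to the group $L_G$ of a connected graph $G$ on $[n]$, which is generated by $g_i=X_i\prod_{j\sim i}Z_j$ \cite{vdn}. We apply the above terms to graphs as well. A vertex is {\sl internal} if it is not a leaf. We need two facts from the tables in \cite{heb}. First, a connected graph with at most five vertices is equivalent to a tree or to the pentagon. Second, up to equivalence there is just one graph with six vertices all of whose triples have rank three. We call it the {\sl hexacode graph}. Its graph state is absolutely maximally entangled.

\begin{theorem}\label{main}
Let $L$ be an essential stabilizer group on $n\ge3$ qubits which is not equivalent to the group of the hexacode graph. Then the following are equivalent:
\begin{enumerate}
\item[(i)] every genuine entanglement witness in $\cA_L$ is fully decomposable;
\item[(ii)] every PPT mixture in $\cA_L$ is bi-separable;
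\item[(iii)] $L$ is equivalent to $L_{\sf X}$, or to $L_G$ where $G$ is the pentagon or a tree with at most three internal vertices.
\end{enumerate}
\end{theorem}

In the rest of this section, we fix notations for a connected graph $G$. The vectors $|x\ran:=Z^x|G\ran$ with $x\in\F_2^n$ form an orthonormal basis, where $|G\ran$ is the graph state. The algebra $\cA_{L_G}$ consists of the diagonal matrices in this basis, which we identify with functions on $\F_2^n$. Supports of vectors and states also refer to this basis.

Let $\Gamma_S$ be the adjacency matrix of the edges between $S$ and $T$. Its column space $H_S=H_T\subset\F_2^n$ has dimension $2r(S)$, and the function $r$ is symmetric and submodular. The space $H_S$ carries the symplectic form
$$
[\Gamma_Sa,x]=a\cdot x .
$$
The restriction of $\prod g_i^{a_i}$ to $S$ sends $|x\ran$ to a multiple of $|x+\Gamma_Sa\ran$. This identifies $H_S$ isometrically with the logical Pauli matrices of $L_S$, and likewise with those of $L_T$. If $S$ splits into $S_1$ and $S_2$, then $H_S$ is the orthogonal sum of $H_{S_1}$ and $H_{S_2}$.

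The cosets of $H_S$ span the joint eigenspaces of $L_S$ and $L_T$. Write $H_S$ in any way as an orthogonal sum of $r=r(S)$ symplectic planes. After unitaries on $S$ and on $T$, the basis vectors in each coset become the products of $r$ Bell vectors, tensored with a fixed product vector \cite{fattal}. The partial transpose of a Bell projection is $\frac12I$ minus another Bell projection. Hence we have the following facts.
\begin{enumerate}
\item[(F1)] The component in $H_S$ of an $S$-$T$ product vector is again a product vector. A nonzero vector $\sum_{x\in H_S}\psi(x)|x\ran$ is an $S$-$T$ product vector if and only if $\sum\psi(x)P_x$ has rank one. Here, $P_x$ are the $r$-qubit Pauli matrices with suitable phases, and $P_0=I$.
\item[(F2)] A graph-diagonal state is $S$-$T$ PPT if and only if its restriction $p$ to each coset, translated to $H_S$, satisfies $\Theta^{\ot r}p\ge0$. Here, $\Theta=\frac12J-I$ and $J$ is the $4\times4$ matrix of ones.
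\item[(F3)] The indicator function of a coset of a Lagrangian subspace of $H_S$ is separable across $S\sqcup T$.
\end{enumerate}
In symplectic coordinates $(m,\alpha)\in\F_2^r\times\F_2^r$ with $Q(m,\alpha)=m\cdot\alpha$, the inequality in (F2) can be written as
\begin{equation}\label{ppt}
\sum_{y\in H_S}(-1)^{Q(x+y)}p(y)\ge0,\qquad x\in H_S .
\end{equation}

\section{Graph-diagonal genuine entanglement witnesses}

We begin with two kinds of subsets of $\F_2^n$. A {\sl pair} is a set $\{x,x+h\}$ with $0\ne h\in H_P$ and $r(P)=1$. A {\sl quadruple} is a set
$$
\{x+h+\theta(h):h\in H_P\},
$$
where $P,P'$ are disjoint sets of rank one with $r(P\cup P')=2$, and $\theta:H_P\to H_{P'}$ is a linear bijection. Their indicator functions are bi-separable by (F3). States of both kinds were used in \cite{gjmw}.

For a tree, the spaces $H_P$ with $r(P)=1$ are exactly
\begin{equation}\label{tree}
\spa\Big\{e_v,\ \sum_{y\in Y}e_y\Big\},
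\end{equation}
where $Y$ is a nonempty set of neighbors of a vertex $v$. Indeed, a cut has rank one exactly when its edges share a vertex, and every nonempty set of edges of a tree is a cut. Thus two distinct points form a pair if and only if they agree outside the closed neighborhood of some vertex.

We call a nonnegative function on a finite set {\sl balanced} if no value exceeds half of the sum. Such a function is a nonnegative combination of indicators of two-point sets, because these are the vertices of $\{0\le p\le1,\ \sum p=2\}$.

M\"uller-Hermes \cite[Section 6]{mh} proved that the cone $\{p\ge0:\Theta^{\ot2}p\ge0\}$ of $4\times4$ matrices has $252$ extreme rays. Up to transposition and permutations of rows and columns, they are generated by
\begin{equation}\label{rays}
\begin{pmatrix}1&1&\cdot&\cdot\\1&1&\cdot&\cdot\\ \cdot&\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot&\cdot\end{pmatrix},\qquad
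\begin{pmatrix}1&\cdot&\cdot&\cdot\\ \cdot&1&\cdot&\cdot\\ \cdot&\cdot&1&\cdot\\ \cdot&\cdot&\cdot&1\end{pmatrix},\qquad
\begin{pmatrix}1&\cdot&\cdot&\cdot\\ \cdot&1&\cdot&\cdot\\ \cdot&\cdot&1&\cdot\\ 1&1&1&\cdot\end{pmatrix},
\end{equation}
where dots stand for zeros. The third state is entangled across $S\sqcup T$. It is nevertheless bi-separable when $S$ splits.

\begin{lemma}\label{small}
Let $p$ be a graph-diagonal $S$-$T$ PPT state.
\begin{enumerate}
\item[(i)] If $r(S)=1$, then $p$ is a nonnegative combination of pairs with differences in $H_S$.
\item[(ii)] If $r(S)=2$ and $S$ splits into $P$ and $P'$, then $p$ is a nonnegative combination of pairs with differences in $H_P\cup H_{P'}$ and quadruples for $P,P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), (F2) says that $p$ is balanced on each coset of $H_S$. In case (ii), we index rows by $H_P$ and columns by $H_{P'}$. Every nonzero column of the first and third matrices in (\ref{rays}) is a pair. Permutation matrices are quadruples, since every bijection of $\F_2^2$ is affine.
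\end{proof}

\begin{theorem}\label{positive}
Let $G$ be the pentagon or a tree with at most three internal vertices, with $n\ge3$. Then every graph-diagonal PPT mixture is a nonnegative combination of pairs and quadruples. For a Hermitian matrix $W=\sum_xw(x)|x\ran\lan x|$, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is nonnegative on all bi-separable states;
\item[(ii)] $W$ is fully decomposable;
\item[(iii)] $\sum_{x\in B}w(x)\ge0$ for every pair and every quadruple $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have (ii) $\Longrightarrow$ (i) $\Longrightarrow$ (iii), and (iii) $\Longrightarrow$ (ii) follows from the first assertion by averaging. So it suffices to decompose a graph-diagonal $S$-$T$ PPT state $p$. For the pentagon, one side has at most two vertices, and Lemma \ref{small} applies.

For the tree, we choose a path $u,v,w$ such that every other vertex is a leaf attached to this path. Let $B_u,B_v,B_w$ consist of $u,v,w$, respectively, together with their neighbors off the path. Suppose first that $B_v$ lies in one side, say $T$. Each of $S\cap B_u$ and $S\cap B_w$ has rank at most one. Then $r(S)=1$, or $r(S)=2$ and $S$ splits. Lemma \ref{small} applies again.

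Otherwise, the bi-partition separates $v$ from a leaf $\ell\in B_v$. Let $V\subset\F_2^n$ consist of the vectors supported in the closed neighborhood $N$ of $v$, and put
$$
K=\spa\{\Gamma_Se_y:y\notin N\},\qquad E=\spa\{\Gamma_Se_v,\Gamma_Se_\ell\}.
$$
The space $K$ is isotropic, because the vertices outside $N$ are pairwise non-adjacent. We have $K^\perp=H_S\cap V$, and $E$ is a symplectic plane in this space. Extend $K$ to a Lagrangian subspace $K'$ of $E^\perp$. Then $E+K'\subset K^\perp\subset V$.

We decompose $H_S$ into $E$ and further planes, each of which meets $K'$ in a line. The symmetric matrix $\Theta$ sends the point mass $\delta_0$ to $\frac12-\delta_0$, and it sends the indicator of a two-point set to that of its complement. Hence $\frac12 1_{E+K'}-1_{K'}$ is the image of a nonnegative function under $\Theta^{\ot r}$. By (F2), we get
$$
p(x)\le\sum_{y\in x+K'}p(y)\le\frac12\sum_{y\in x+E+K'}p(y)\le\frac12\sum_{y\in x+V}p(y)
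$$
for every $x$. So $p$ is balanced on each coset of $V$. Any two points of such a coset form a pair by (\ref{tree}).
\end{proof}

A genuine entanglement witness $W$ is {\sl optimal} if no nonzero positive matrix can be subtracted from it to leave a witness. It has the {\sl spanning property} if the bi-product vectors $\psi$ with $\lan\psi|W|\psi\ran=0$ span the whole space. The latter implies the former \cite{lew,hk}. The following is the counterpart of \cite[Theorem 4.1]{hk}.

\begin{corollary}
Let $G$ be as in Theorem \ref{positive}. For a graph-diagonal genuine entanglement witness $W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is optimal;
\item[(ii)] $W$ has the spanning property;
\item[(iii)] every $x\in\F_2^n$ lies in a pair or quadruple on which $w$ sums to zero.
\end{enumerate}
\end{corollary}

\begin{proof}
If (iii) fails at $x$, then $W-\varepsilon|x\ran\lan x|$ is a witness for small $\varepsilon>0$ by Theorem \ref{positive}. If (iii) holds, then the sum of the indicators of these sets is a bi-separable state of full rank on which $W$ vanishes. The bi-product vectors in its decomposition give (ii).
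\end{proof}

\section{Stabilizer groups with logical qubits}

We first prove two lemmas which hold for all $k$. Let $M$ be a stabilizer group on a set $T$ of qubits. We call $P\subset T$ {\sl commuting} if the restrictions $g_P$ with $g\in M$ commute with each other. In this case they belong to $M^\perp$, and their classes form an isotropic subspace $K(P)$ of $M^\perp/M$. We have $K(P)=0$ if and only if $M=M_P\oplus M_{T\setminus P}$. The first part of the next lemma is the observation behind the criterion for genuinely entangled stabilizer subspaces in \cite{ma}.

\begin{lemma}\label{restrict}
{\rm (i)} Let $\psi$ be a vector in the tensor product of the code space of $M$ with further qubits. If $\psi$ is a bi-product vector with one side meeting $T$ in $P$, then $P$ is commuting and $\psi$ is an eigenvector of every element of $K(P)$.

{\rm (ii)} All one-dimensional spaces $K(P)$ lie in a single Lagrangian subspace of $M^\perp/M$.
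\end{lemma}

\begin{proof}
A product eigenvector of $g_P\ot g_{T\setminus P}$ is an eigenvector of $g_P$. Anticommuting Pauli matrices have no common eigenvector, and so (i) follows. For (ii), let $K(P)=\{0,h\}$ and $K(P')=\{0,h'\}$. Since $M$ is not the union of two proper subspaces, there is $g\in M$ such that $g_P$ represents $h$ and $g_{P'}$ represents $h'$. Two restrictions of the same Pauli matrix commute.
\end{proof}

Let $L$ be essential, and let $X$ be a proper subset with $r(X)=1$. The code space of $L_X$ is a single qubit, on which the restrictions $g_X$ act as Pauli matrices. Thus $L/L_X$ is an essential stabilizer group on $n-\#X+1$ qubits. We call it the {\sl contraction} $L/X$. It has the same number $k$, and its ranks are those of the corresponding subsets of $[n]$. For graphs, this is the operation underlying the split decomposition \cite{cun}. Contracting a leaf with its neighbor deletes the leaf.

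\begin{lemma}\label{contract}
If $L$ is exact, then so is $L/X$.
\end{lemma}

\begin{proof}
We encode a PPT mixture in $\cA_{L/X}$ by the code of $L_X$. The result is a PPT mixture in $\cA_L$, and so it is a mixture of bi-product vectors lying in the encoded space. Such a vector decodes to a bi-product vector if its bi-partition does not divide $X$. Suppose that it divides $X$ into $P$ and $X\setminus P$. A set of rank one does not split, and so $K(P)\ne0$. By Lemma \ref{restrict}, the encoded qubit is in a Pauli eigenstate, and the decoded vector is again bi-product.
\end{proof}

Next, we construct a state on three qubits $A,B,C$. Across $A$-$BC$, it is a PPT entangled state of rank five, like the example of Horodecki \cite{ph}. Let $\sigma_0,\dots,\sigma_3$ be $I,X,Y,Z$, with the Bell vectors $|\sigma_j\ran=2^{-1/2}\sum(\sigma_j)_{ab}|ab\ran$. Put
$$
u_1=(1,0)^{\rm t},\qquad u_2=\tfrac12(-1,\sqrt3)^{\rm t},\qquad u_3=\tfrac12(1,\sqrt3)^{\rm t},
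$$
and let $\varrho_0=\frac12I$ and $\varrho_j=u_ju_j^*$ for $j=1,2,3$. For an invertible $D\in M_2$, we define
$$
\varrho_D=\sum_{j=0}^3|\sigma_j\ran\lan\sigma_j|\ot D\varrho_jD^* .
$$
A state of this form is $A$-$BC$ PPT if and only if $\frac12\sum_l\varrho_l\ge\varrho_j$ for all $j$. This holds here, since $\sum_l\varrho_l=2I$.

We write vectors as $\psi=\sum_j|\sigma_j\ran\ot Dv_j$, and consider the Hermitian forms
$$
w_j(\psi)=u_j^*(R-v_jv_j^*)u_j,\qquad R=\tfrac12\textstyle\sum_{l=0}^3v_lv_l^*,\qquad j=1,2,3 .
$$
Each $w_j$ has expectation zero in $\varrho_D$. The range of $\varrho_D$ is given by $v_j=\lambda_ju_j$ for $j=1,2,3$. Writing $v',v''$ for the coordinates of $v\in\mathbb C^2$, we have on this range
\begin{align}
w_1+w_2+w_3&=\tfrac34\|v_0\|^2-\tfrac14(|\lambda_1|^2+|\lambda_2|^2+|\lambda_3|^2),\label{w123}\\
w_2+w_3&=\tfrac14(\|v_0\|^2+|\lambda_1|^2)+\tfrac12(|v_0''|^2-|v_3''|^2-|v_2''|^2).\label{w23}
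\end{align}

Let $\psi$ be an $A$-$BC$ product vector in the range. Its average over the matrices $\sigma_j\ot\sigma_j\ot I$ is PPT, and so $R\ge v_jv_j^*$ and $w_j(\psi)\ge0$. If all three forms vanish, then $Ru_j=|\lambda_j|^2u_j$. Since no two $u_j$ are parallel, we get $R=cI$ and $|\lambda_j|^2=c$. Then $v_0v_0^*=\frac c2I$, which forces $c=0$ and $\psi=0$. This proves the following.

\begin{lemma}\label{trine}
Let $\mathcal E$ be a set of vectors. Suppose that one of the forms {\rm(\ref{w123})} and {\rm(\ref{w23})} is strictly positive on all nonzero vectors of $\mathcal E$ in the range of $\varrho_D$. Then $\varrho_D$ is not a mixture of $A$-$BC$ product vectors and vectors of $\mathcal E$.
\end{lemma}

\begin{theorem}\label{logical}
An essential stabilizer group with $n\ge3$ and $k\ge1$ is exact if and only if it is equivalent to $L_{\sf X}$.
\end{theorem}

\begin{proof}
The `if' part is \cite[Theorem 3.3]{hk}. For the converse, we first let $k=1$. If the elements of $L$ commute on every single qubit, then $L$ is equivalent to $\{Z^a:a\cdot c=0\}$ for some $c\neq0$. Since $L$ is essential, we have $c=(1,\dots,1)$, which gives $L_{\sf X}$.

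So we assume that two elements of $L$ anticommute on a qubit $A$, and show that $L$ is not exact. The set $T$ of the other qubits has rank two. We may identify the code space of $L_T$ with two qubits $B,C$ in such a way that $L$ acts on $ABC$ through $XXI$ and $ZZI$. Then $\varrho_D$ is an $A$-$T$ PPT state in $\cA_L$.

Suppose that $T$ does not split. By Lemma \ref{restrict}, a bi-product vector in the range for any other bi-partition is an eigenvector of some $\sigma_s\ot\tau\ne I$ on $BC$. We choose a unitary $D$ such that $\tau Du_j$ is never parallel to $Du_l$ for $\tau\in\{X,Y,Z\}$. For this, it suffices that the plane containing the Bloch vectors of the $Du_j$ contain no coordinate axis. If $s=0$, then all $\lambda_j$ vanish. Otherwise, write $\{1,2,3\}=\{s,j,l\}$. Up to phases, $\tau$ sends $Dv_s$ to $Dv_0$ and $Dv_j$ to $Dv_l$. Hence $|\lambda_s|=\|v_0\|$ and $\lambda_j=\lambda_l=0$. In both cases (\ref{w123}) is strictly positive, and $\varrho_D$ is genuinely entangled by Lemma \ref{trine}.

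If $T$ splits, we contract its two parts, and so we may assume $n=3$ by Lemma \ref{contract}. The two generators anticommute on the first qubit and on exactly one other. They are not both trivial on the remaining one, since $L$ is essential. We may thus take them to be $XXZ$ and $ZZI$. The identification with $ABC$ is the controlled $Z$ gate on the last two qubits. Put
$$
D=\begin{pmatrix}1&N/2\\0&1\end{pmatrix},\qquad Z_N=D^{-1}ZD=\begin{pmatrix}1&N\\0&-1\end{pmatrix}.
$$
Up to a scalar and the action of $D$ on the third qubit, $\psi$ corresponds to
$$
|00\ran\ot a+|01\ran\ot Z_Nb+|10\ran\ot c+|11\ran\ot Z_Nd,
$$
where $a=v_0+v_3$, $b=v_1-iv_2$, $c=v_1+iv_2$ and $d=v_0-v_3$. Let $\psi$ be in the range, with $\sum\|v_j\|^2=1$. If the third qubit factors out, then $\det(a,Z_Nd)=\det(c,Z_Nb)=0$. If the second one factors out, then $a\ot Z_Nd=Z_Nb\ot c$, which gives
$$
a''(d'+Nd'')=-b''c',\qquad a''d''=b''c''.
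$$
In either case, both $a''d''=(v_0'')^2-(v_3'')^2$ and $b''c''=(v_2'')^2$ are $O(1/N)$, uniformly in $\psi$. With $t=\|v_0\|^2+|\lambda_1|^2$, we obtain
$$
w_2+w_3=\tfrac14t+O(1/N),\qquad 1=t+\tfrac43(|v_2''|^2+|v_3''|^2)\le\tfrac73t+O(1/N).
$$
So Lemma \ref{trine} applies for large $N$. This settles the case $k=1$.

Now let $k\ge2$. Each of the $4^k-1$ nonzero $h\in L^\perp/L$ gives a group $L'=L+\F_2h$ with $\cA_{L'}\subset\cA_L$. By induction, it suffices to find one which is essential and not equivalent to $L_{\sf X}$.

Suppose that $\dim L'_P=\#P$ for a nonempty proper subset $P$. Then $r(P)=1$, and $h$ has a representative supported in $P$. For $g\in L$, the restriction $g_P$ commutes with $L'_P$ and so belongs to it. Thus $P$ is commuting for $L$, and $K(P)\subset\{0,h\}$. The case $K(P)\ne0$ accounts for at most $2^k-1$ elements $h$, by Lemma \ref{restrict} (ii). If $K(P)=0$, then $L=L_P\oplus L_{P^c}$ and $P$ carries one logical qubit. Distinct such sets are disjoint, since otherwise one of them would split. They account for at most $3k$ elements $h$.

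Finally, $L'$ can be equivalent to $L_{\sf X}$ only when $k=2$. It then consists of the even products of certain Pauli matrices, one on each qubit. Its hyperplane $L$ acts trivially on at most one qubit, and determines these matrices on the others. This leaves at most three choices of $h$. The proof is complete, since $(2^k-1)+3k+3<4^k-1$ for $k\ge2$.
\end{proof}

\section{Genuinely entangled graph-diagonal PPT mixtures}

We return to a connected graph $G$. Our constructions use the range of a state, in the spirit of \cite{ph}. Let $A\ni0$ be the support of a graph-diagonal $S$-$T$ PPT state. We call a vector $\psi$ {\sl admissible} if
$$
0\in\supp\psi\subset A .
$$
Every decomposition of the state into pure states involves an admissible vector. Therefore, $G$ is not exact if no admissible vector is bi-product. The next lemma is our main tool to check this.

\begin{lemma}\label{additive}
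Let $\psi$ be a $P$-$P^c$ product vector, and let $\pi:H_P\to\F_2^d$ be a linear surjection. Put $B_\alpha=\supp\psi\cap\pi^{-1}(\alpha)$, and suppose that $B_0=\{0\}$. Then $d\ge r(P)$. If $d=r(P)$, then
\begin{equation}\label{add}
\emptyset\ne B_{\alpha+\beta}\subset B_\alpha+B_\beta,\qquad \alpha,\beta\in\F_2^d .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=r(P)$, and normalize $\psi(0)=1$. With the notation of (F1), we define
$$
E_\alpha=\sum_{x\in B_\alpha}\psi(x)P_x,\qquad F_\chi=2^{-r}\sum_\alpha\chi(\alpha)E_\alpha
$$
for characters $\chi$ of $\F_2^d$. The matrices $F_\chi$ are conjugate to each other by Pauli matrices, because the form on $H_P$ is nondegenerate. By (F1), each has rank one. Their sum is $2^{d-r}I$, and so $2^d\ge2^r$.

If $d=r$, write $F_\chi=\xi_\chi\eta_\chi^*$. The relation $\sum\xi_\chi\eta_\chi^*=I$ says that $\{\xi_\chi\}$ and $\{\eta_\chi\}$ are dual bases. Hence the $F_\chi$ are mutually annihilating idempotents. Since $E_\alpha=\sum_\chi\chi(\alpha)F_\chi$, we get $E_\alpha E_\beta=E_{\alpha+\beta}$ and $E_\alpha^2=I$. Now (\ref{add}) follows, because $P_xP_y$ is a multiple of $P_{x+y}$.
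\end{proof}

Suppose that $A\subset H_S$. An admissible vector then lies in the code spaces of $L_S$ and $L_T$. If it is an eigenvector of a logical Pauli matrix $h\in H_S$, its support is invariant under translation by $h$. So Lemma \ref{restrict} (i), applied to $L_S$ and $L_T$, shows that
\begin{equation}\label{inside}
K(P\cap S)\subset A,\qquad K(P\cap T)\subset A
\end{equation}
whenever there is an admissible $P$-$P^c$ product vector. We denote by $\Lambda_S,\Lambda_T\subset H_S$ the Lagrangian subspaces given by Lemma \ref{restrict} (ii). We identify symplectic planes with the field $\F_4=\{0,1,\omega,\bar\omega\}$, where $[u,v]=1$ exactly when $u,v$ are distinct and nonzero.

\begin{proposition}\label{ranktwo}
If $r(S)=2$ and neither $S$ nor $T$ splits, then $G$ is not exact.
\end{proposition}

\begin{proof}
For any identification $H_S=\F_4^2$, the third matrix in (\ref{rays}) is an $S$-$T$ PPT state with support
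$$
A=\{(0,0),\ (1,1),\ (\omega,\omega),\ (\bar\omega,0),\ (\bar\omega,1),\ (\bar\omega,\omega)\}.
$$
This set contains no two-dimensional subspace. It meets each of the Lagrangian subspaces
$$
\spa\{(1,0),(0,\omega)\},\quad \spa\{(1,0),(0,\bar\omega)\},\quad \spa\{(\omega,0),(0,1)\}
$$
only in $0$. The first of these meets the second in a line and is transversal to the third. By Witt's theorem, two Lagrangian subspaces are determined up to isometry by the dimension of their intersection. So we can choose the identification with $A\cap\Lambda_S=A\cap\Lambda_T=\{0\}$.

Both spaces in (\ref{inside}) must then vanish. Since $S$ and $T$ do not split, an admissible bi-product vector is an $S$-$T$ product vector. We apply Lemma \ref{additive} with the first coordinate as $\pi$. It gives $(1,1)+(\omega,\omega)\in A$, which is false.
\end{proof}

\begin{proposition}\label{rankthree}
If $\#S=r(S)=3$ and $T$ does not split, then $G$ is not exact.
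\end{proposition}

\begin{proof}
Let $S=\{1,2,3\}$, so that $H_S=H_1\oplus H_2\oplus H_3$. Counting dimensions, we find a nonzero $h\in\Lambda_T\cap(H_1\oplus H_2)$. We choose another orthogonal decomposition $H_1\oplus H_2=H_1'\oplus H_2'$ into symplectic planes with $h\in H_1'$. Then $\Lambda_T=\F_2h\oplus\Lambda'$, where $\Lambda'$ is Lagrangian in $H_2'\oplus H_3$. The space $\Lambda'$ is either a product of two lines or the graph of a linear bijection. Hence we can identify $H_1'\oplus H_2'\oplus H_3$ with $\F_4^3$ so that $h=(1,0,0)$, and $\Lambda'$ is $\F_2^2$ or $\{(u,u^2)\}$. Put
$$
F=\{u\in\F_4^3:u_1u_2u_3\notin\{0,1\}\},\qquad A=\{0\}\cup F .
$$
The set $A$ meets $\Lambda_T$ and each $H_i$ only in $0$. It contains no isotropic plane: if $u,v,u+v\in F$, then $[u_i,v_i]=1$ for all $i$, and so $[u,v]=1$.

We check that $p=2\delta_0+1_F$ is $S$-$T$ PPT. On $\F_4$, let $\delta$ be the point mass at $0$, let $\iota=1-\delta$, and let $\chi$ be a nontrivial multiplicative character with $\chi(0)=0$. We have
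$$
p=2\delta^{\ot3}+\tfrac13(2\iota^{\ot3}-\chi^{\ot3}-\bar\chi^{\ot3}),
$$
together with $\Theta\delta=\frac12(\iota-\delta)$, $\Theta\iota=\frac12(\iota+3\delta)$ and $\Theta\chi=-\chi$. So $\Theta^{\ot3}p$ equals $2,1,0$ at points with $0,1,2$ nonzero coordinates, respectively. At the other points it equals $\frac13(1+2\,{\rm Re}\,\chi(u_1u_2u_3))\ge0$.

For an admissible $P$-$P^c$ product vector $\psi$, the isotropic space $K(P\cap T)$ vanishes by (\ref{inside}). So we may assume $P\subset S$. If $\#P\le2$, we apply Lemma \ref{small} to the averaged state $|\psi(x)|^2$. It shows that $A$ contains an isotropic plane or a nonzero element of some $H_i$, which is impossible. If $P=S$, we apply Lemma \ref{additive} to the quotient map by $\F_2^3\subset\F_4^3$. Elements of $A$ in the classes of $(\omega,0,0)$ and $(0,\omega,0)$ have third coordinate $1$. Their sums are not in $A$, contrary to (\ref{add}).
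\end{proof}

Two graphs with six vertices need separate examples. These come from the following construction.

\begin{lemma}\label{order}
Let $\Lambda\subset H_S$ be Lagrangian. In each class $\alpha\in H_S/\Lambda$, choose a coset $A_\alpha$ of a subspace $U_\alpha\subset\Lambda$. Suppose that the classes can be ordered so that $\alpha<\alpha+t$ whenever $t\ne0$ is a class orthogonal to $U_\alpha$. Then $\bigcup A_\alpha$ is the support of a graph-diagonal $S$-$T$ PPT state.
\end{lemma}

\begin{proof}
We take coordinates in which $Q$ vanishes on $\Lambda$. For $A_\alpha=a+U_\alpha$ and $x$ in the class $\beta$, we have
$$
\sum_{y\in A_\alpha}(-1)^{Q(x+y)}=(-1)^{Q(x+a)}\sum_{u\in U_\alpha}(-1)^{[x+a,u]} .
$$
This is positive if $\alpha=\beta$. Otherwise, it vanishes unless $\alpha+\beta$ is orthogonal to $U_\alpha$, in which case $\alpha<\beta$. Let $j(\alpha)$ be the position of $\alpha$ in the order. Then $\sum N^{j(\alpha)}1_{A_\alpha}$ satisfies (\ref{ppt}) for large $N$.
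\end{proof}

The {\sl net} is the triangle $a_1a_2a_3$ with a leaf $b_i$ attached to each $a_i$.

\begin{proposition}\label{six}
Neither the net nor the path with six vertices is exact.
\end{proposition}

\begin{proof}
In both cases we take $S$ with $H_S=\F_2^6$, and a set $I$ of three pairwise non-adjacent vertices. Let $\pi$ be the restriction to the coordinates in $I$. For every $P$, the vectors $\Gamma_Pe_i$ with $i\in I$ span an isotropic subspace of $H_P$ whose dimension is $\dim\pi(H_P)$. Hence $\dim\pi(H_P)\le r(P)$, and $\Lambda=\ker\pi$ is Lagrangian in $H_S$. We always take $A_0=\{0\}$. By Lemma \ref{additive}, an admissible $P$-$P^c$ product vector can exist only if $\dim\pi(H_P)=r(P)$, and (\ref{add}) then holds on $\pi(H_P)$.

For the net, let $S=\{a_1,a_2,a_3\}$ and $I=\{b_1,b_2,b_3\}$. We write $x=(m,\alpha)$ for the coordinates in $S$ and $I$, so that $\Lambda$ is paired with classes by $m\cdot\alpha$. With indices modulo $3$, we define $A_\alpha$ by the conditions
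$$
A_{e_i}:\ m_{i+1}=1,\ m_{i+2}=0,\qquad A_{e_i+e_{i+1}}:\ m_{i+2}=0,
$$
and impose no condition on $A_{111}$. Lemma \ref{order} applies when the classes are ordered by weight.

The space $\pi(H_P)$ is spanned by those $e_i$ for which $P$ separates $a_i$ from $b_i$. If there are two of them, then (\ref{add}) fails, since $m_{i+2}=1$ on $A_{e_i}+A_{e_{i+1}}$. If there is just one, then $r(P)=1$, and so every edge of the cut contains $a_i$. Thus $a_{i+1}$ and $a_{i+2}$ are on the same side, and $m_{i+1}=m_{i+2}$ on $H_P$. Hence $H_P$ misses $A_{e_i}$, and (\ref{add}) fails again.

For the path $1,2,\dots,6$, let $S=\{1,3,5\}$ and $I=\{1,3,6\}$. The coordinate functionals $x_2,x_4,x_5$ on $\Lambda$ are the pairings with the classes $110,010,001$, respectively. We define $A_\alpha$ for $\alpha=(x_1,x_3,x_6)$ by the following table, where $*$ marks a free coordinate:
$$
\begin{array}{c|cccccccc}
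\alpha&000&010&001&100&110&011&111&101\\ \hline
x_2&0&1&1&*&*&1&*&*\\
x_4&0&*&1&1&*&*&0&*\\
x_5&0&1&*&1&1&*&*&*
\end{array}
$$
The hypothesis of Lemma \ref{order} holds for the displayed order of the columns.

Suppose that there is an admissible $P$-$P^c$ product vector. If $r(P)=1$, then $H_P$ is supported on three consecutive vertices, while no nonzero element of $A$ is. So $\dim\pi(H_P)\ge2$. We have $x_2=1$ on $A_{010},A_{001},A_{011}$, and $x_5=1$ on $A_{100},A_{010},A_{110}$. By (\ref{add}), the space $\pi(H_P)$ contains neither of the corresponding planes. It is therefore a plane on which neither $x_1$ nor $x_6$ vanishes identically.

Put $\varepsilon_j=1$ if $P$ separates $j$ from $j+1$, and $\varepsilon_j=0$ otherwise. We have $\varepsilon_1=\varepsilon_5=1$. Moreover $\varepsilon_3=0$, since otherwise $\pi(H_P)$ would have dimension three. It follows that $x_3=\varepsilon_2x_1$ and $x_4=\varepsilon_4x_6$ on $H_P$. Since $H_P$ meets $A_{1\varepsilon_20}$ and $A_{001}$, we get $\varepsilon_2=\varepsilon_4=1$. But then $H_P$ misses $A_{111}$, contrary to (\ref{add}).
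\end{proof}

\section{Classification of exact graphs}

Theorem \ref{main} follows from Theorems \ref{positive} and \ref{logical} together with the next result. We call a tree {\sl short} if it has at most three internal vertices.

\begin{theorem}
An exact connected graph is equivalent to a short tree, the pentagon or the hexacode graph.
\end{theorem}

\begin{proof}
We use induction on $n$. Trees with at most five vertices are short, and so we may assume $n\ge6$. We call a set $Y$ of rank one {\sl nontrivial} if $2\le\#Y\le n-2$, and a {\sl twin set} if $\#Y=2$. For nontrivial $Y$, the contraction $G/Y$ is in the list by Lemma \ref{contract}.

{\sl Case 1: There is a twin set $Y=\{y,y'\}$ such that $G/Y$ is equivalent to a short tree $G'$.} Let $v$ be the contracted vertex. We may assume that $L_Y$ is generated by $Z_yZ_{y'}$, and then $Z_y$ acts on $v$ as a Pauli matrix $\sigma$. The triple $(G',v,\sigma)$ determines $G$ up to equivalence, because the remaining freedom in identifying logical Pauli matrices is a phase gate on $y$. So $G$ is equivalent to the graph obtained from $G'$ by adding
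\begin{itemize}
\item a leaf at $v$, if $\sigma=Z$;
\item a copy of $v$ with the same neighbors and not adjacent to $v$, if $\sigma=X$;
\item such a copy adjacent to $v$, if $\sigma=Y$.
\end{itemize}

Let $\ell$ be a leaf of $G'$ with neighbor $u$, and consider two operations. The first exchanges $\ell$ and $u$ and applies Hadamard gates to both. The second exchanges $Y_\ell\leftrightarrow Z_\ell$ and $X_u\leftrightarrow Y_u$. Each changes a Pauli matrix commuting with $g_\ell=X_\ell Z_u$ by at most the factor $g_\ell$, and so preserves $L_{G'}$. Thus, if $v$ is a leaf or is adjacent to one, we may assume that $v$ is a leaf and $\sigma\ne Y$. We then obtain a tree, as we also do whenever $\sigma=Z$.

This tree must be short. Otherwise, its internal vertices contain a path or a star on four vertices. Deleting leaves repeatedly, we then reach the path with six vertices or the tree with three legs of length two. The former is not exact by Proposition \ref{six}. In the latter, the three vertices of degree two form a set $S$ of rank three, and $L_T$ is generated by $XXXX$. So Proposition \ref{rankthree} applies. Both cases contradict Lemma \ref{contract}.

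It remains to exclude the possibility that $\sigma\ne Z$ and $v$ is the middle of three internal vertices, with degree two. After deleting leaves, $G'$ is the path $1,\dots,5$ and $v=3$ has a copy $3'$. If $\sigma=X$, take $S=\{1,3,5\}$. The groups $L_S$ and $L_T$ are generated by $X_1X_3X_5$ and $Z_2X_{3'}Z_4$, and Proposition \ref{ranktwo} applies. If $\sigma=Y$, we complement the edges among the neighbors of $3$. This gives an equivalent graph \cite{vdn}, which is the net, and Proposition \ref{six} applies.

{\sl Case 2: There is no nontrivial set of rank one.} A set of rank two which splits then has two elements. By Proposition \ref{ranktwo}, every triple has rank three. By Proposition \ref{rankthree}, the complement of a triple splits into a single vertex and a set $T'$ of rank two. The complement of $T'$ has four elements, and so does not split. Proposition \ref{ranktwo} gives $\#T'=2$. Thus $n=6$, and we have the hexacode graph.

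{\sl Case 3: Neither of the above holds.} We derive a contradiction. Let $Y$ be a twin set if there is one, and any nontrivial set of rank one otherwise. Put $X=Y^c$. In the first situation, $G/Y$ is the pentagon or the hexacode graph. In the second, the same is true of both $G/Y$ and $G/X$, because a tree with at least three vertices has a twin set avoiding any given vertex. Hence $\#X\in\{4,5\}$ and $\#Y\in\{2,4,5\}$, and every proper subset of $X$ or $Y$ of rank one is a single vertex.

Suppose that a set $P$ of rank one divides both $X$ and $Y$. Submodularity gives
$$
r(X\cap P)\le r(X)+r(P)-r(X\cup P)\le1,
$$
and likewise $r(X\setminus P)\le1$. This forces $\#X=2$, which is false. So the only nontrivial sets of rank one are $X$ and $Y$. A set of rank two which splits therefore has two elements, or consists of $X$ or $Y$ and one more vertex.

Take $S=\{i,j,y\}$ with distinct $i,j\in X$ and $y\in Y$. Neither $S$ nor $T$ contains $X$ or $Y$, and so $r(S)=3$ by Proposition \ref{ranktwo}. As in Case 2, the set $T$ splits into a single vertex and a set $T'$ of rank two, the four-element complement of $T'$ does not split, and $\#T'=2$. Hence $n=6$, $\#Y=2$, and $G/Y$ is the pentagon.

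The restriction to $y$ of the generator of $L_Y$ acts on the contracted vertex as a Pauli matrix $\sigma\neq I$. The group of the pentagon contains $Z_{l-1}X_lZ_{l+1}$ and $X_lY_{l+2}Y_{l+3}$ for all $l$. One of these equals $\sigma$ on the contracted vertex. It lifts to an element of $L_G$ supported on a set $\{i,j,y\}$, although every such set has rank three.
\end{proof}

\begin{corollary}
Every graph-diagonal PPT mixture on at most five qubits is bi-separable. For every $n\ge6$, both the path and the cycle with $n$ vertices have genuinely entangled graph-diagonal PPT mixtures, and graph-diagonal genuine entanglement witnesses which are not fully decomposable.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{positive}, since disconnected graphs are trivially exact. Paths with $n\ge6$ contract to the path with six vertices. Cycles with $n\ge6$ have no twin set and have a triple of rank two, and so they are not in the list.
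\end{proof}

\section{Discussion}

Theorem \ref{main} shows how far the result of Han and Kye extends under Pauli symmetries. For essential groups on three or more qubits, the {\sf X}-shaped matrices form the only noncommutative algebra $\cA_L$ in which every genuine entanglement witness is fully decomposable. Among the commutative ones, the same holds for the pentagon and all short trees, where the bi-separable states form the polyhedral cone generated by pairs and quadruples. Since averaging preserves bi-separability, the inequalities in Theorem \ref{positive} are also necessary for the diagonal entries of an arbitrary genuine entanglement witness in a graph basis.

We have not been able to decide whether the hexacode graph is exact. By Lemma \ref{small}, only its bi-partitions into two triples matter. The question is thus whether every extreme ray of the cone $\{p\ge0:\Theta^{\ot3}p\ge0\}$ gives a bi-separable state for this graph. The classification of these rays was left open in \cite{mh}.

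Each of our genuinely entangled states is shown to be PPT for one bi-partition. It is natural to ask which algebras $\cA_L$ contain genuinely entangled states that are PPT for all bi-partitions at once. A related question for stabilizer subspaces is raised in \cite{mka}.

\end{document}
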